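# Rigid Fraïssé Classes without an Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The usual way to make all members of a Fraïssé class rigid is to order their vertices, but it is not the only way. We answer two questions of Cameron about rigid classes which have no linear order as a reduct. First, if such a class has $k$ isomorphism types of two-element structures, then the Ramsey property fails already for some $\mathbf A,\mathbf B$ with $|A|=2$ and $|B|\le 4k$. Second, there is such a class, in a language with one relation, whose limit has a simple automorphism group. More generally, for every $r\ge2$ the generic linear order on $r$-element sets, or on injective $r$-tuples, has a uniformly simple automorphism group.

## Introduction

A structure is *rigid* if its only automorphism is the identity. A Fraïssé class of rigid structures with the Ramsey property has a linear order as a reduct [KPT05]. Without the Ramsey property this is no longer true. In this paper we study the following problem: "If the finite substructures of a homogeneous structure are rigid, but not because of an order on the vertices, how soon does the Ramsey property fail, and can the automorphism group be simple?" The two parts are Questions 10.1 and 10.2 of Cameron's survey [Cam26].

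### Organization of the paper

Section 1 reviews earlier work and Section 2 introduces the structures and tools we need. Section 3 answers the first question by a short elementary argument. The main work is in Section 4, where we complete partial automorphisms so that a product of three conjugates takes prescribed values. Section 5 deduces simplicity and answers the second question.

### Outline of the results

We show that the Ramsey property fails on at most $4k$ vertices (Theorem 3.1). The witness is a union of two shortest directed cycles.

For the second question, we order the ordered pairs of distinct vertices instead of the vertices themselves. The resulting finite structures are rigid, and their Fraïssé limit has no invariant linear order on vertices. Its automorphism group $G$ is simple. In fact, given any $g\ne1$, every element of $G$ is a product of 144 conjugates of $g$ and $g^{-1}$ (Theorem 5.1).

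The proof uses the action of $G$ on the real line, obtained by completing the order of pairs. We first solve each equation among homeomorphisms of the line. We then use the solution as a *guide* for placing new pairs in a back-and-forth construction. This controls all pairs except those joining a new vertex to the image of a new vertex. One more amalgamation takes care of these.

## 1. History and background

All languages are relational. A countable structure $\mathbf M$ is *homogeneous* if every isomorphism between finite substructures, called a *finite partial isomorphism*, extends to an automorphism. By Fraïssé's theorem [Fra53], these structures are the limits of *Fraïssé classes*: hereditary classes of finite structures with joint embedding, amalgamation and countably many isomorphism types. A class *has a linear order as a reduct* if its limit $\mathbf M$ has an $\operatorname{Aut}(\mathbf M)$-invariant linear order on its vertices.

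### 1.1 Rigid classes

We write $\mathbf C\to(\mathbf B)^{\mathbf A}_2$ if every 2-colouring of the copies of $\mathbf A$ in $\mathbf C$ is constant on those inside some copy of $\mathbf B$. The order theorem of Kechris, Pestov and Todorčević [KPT05] mentioned above is also discussed in Bodirsky's survey [Bod15].

Cameron [Cam26, Section 10] gives a rigid class without an order by superposing tournaments and binary $C$-relations. He observes that the limit of a rigid class has a torsion-free automorphism group, and he asks the following.

**Question 1** ([Cam26, Question 10.1]). If a Fraïssé class of rigid structures has no linear order as a reduct, does the Ramsey property fail with $|A|=2$ and with $|B|$ bounded in terms of the number of isomorphism types of two-element structures?

**Question 2** ([Cam26, Question 10.2]). Are there examples in which the automorphism group of the limit is simple?

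### 1.2 Simple automorphism groups

Truss [Tru85] proved simplicity for the random graph. Macpherson and Tent [MT11] treated free amalgamation classes, and Tent and Ziegler [TZ13] gave a criterion based on stationary independence relations. Li [Li19] extended it to asymmetric relations.

The closest earlier work is that of Calderoni, Kwiatkowska and Tent [CKT21], who proved simplicity for order and tournament expansions such as the ordered random graph. Their ordered examples answer Question 2 if a linear order on the vertices is allowed. We treat the remaining case, in which there is none.

We borrow two ideas. Proving that a product of conjugates has non-meagre range is Lascar's method [Las92], also used in [MT11, TZ13]. The double commutator in Lemma 4.3 is a classical device for groups of order automorphisms; see Higman [Hig54].

## 2. Preliminaries

### 2.1 Cell-ordered structures

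Fix $r\ge2$. A *cell* of a set $X$ will mean either an $r$-element subset of $X$ or an injective $r$-tuple from $X$. We fix one of the two meanings throughout, and write $c(X)$ for the set of cells of $X$.

Let $\mathcal O$ be the class of finite sets $X$ with a linear order on $c(X)$, represented by one $2r$-ary relation. Two linear orders which agree on the intersection of their domains have a common linear extension. Hence $\mathcal O$ is a Fraïssé class with strong amalgamation.

Except in Section 3, $\mathbf M$ denotes its limit and $G=\operatorname{Aut}(\mathbf M)$, with the topology of pointwise convergence. Every finite extension in $\mathcal O$ of a finite $F\subseteq M$ embeds into $\mathbf M$ over $F$. In particular, the order of $c(M)$ is dense and has no endpoints. We identify $c(M)$ with $\mathbb Q\subseteq\mathbb R$.

**Lemma 2.1** (Placement Lemma). *Let $F\subseteq M$ be finite and let $x$ be a formal new vertex. For each cell $e$ of $F\cup\{x\}$ containing $x$, choose a non-empty open interval $I_e$. Then there are infinitely many choices of $x\in M\setminus F$ such that $e\in I_e$ for all these cells.*

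*Proof.* Take a finite $F'\supseteq F$ which has two cells in each $I_e$ and contains any finite set that we wish to avoid. Extend the order to $c(F'\cup\{x\})$, putting each $e$ between its two cells. Embed the result over $F'$. ∎

### 2.2 Homeomorphisms of the line

Let $H$ be the group of increasing homeomorphisms of $\mathbb R$. We write $\alpha<\beta$ if $\alpha(t)<\beta(t)$ for every $t$.

Each $g\in G$ acts on cells and so induces $\hat g\in H$. The homomorphism $g\mapsto\hat g$ is continuous for the compact-open topology, because for elements of $H$ pointwise convergence on $\mathbb Q$ implies locally uniform convergence. A *guide* for a finite partial isomorphism $k$ is an element of $H$ which agrees with $k$ on $c(\operatorname{dom}k)$.

The compact-open topology makes $H$ a topological group. We also need the *fine topology*, whose basic open sets are
$$(\alpha,\beta)=\{\theta\in H:\alpha<\theta<\beta\}.$$
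It refines the compact-open topology, and sets of the form $\{\theta:\theta<\beta\}$ and $\{\theta:\theta>\alpha\}$ are open in it.

**Observation 2.2.** *The fine topology makes $H$ a topological group.*

*Proof.* Inversion maps $(\alpha,\beta)$ onto $(\beta^{-1},\alpha^{-1})$. Suppose that $\alpha<\theta\eta<\beta$, and put
$$\eta^-=\theta^{-1}\circ\frac{\alpha+\theta\eta}2,\qquad \eta^+=\theta^{-1}\circ\frac{\beta+\theta\eta}2,\qquad \theta^-=\alpha(\eta^-)^{-1},\qquad\theta^+=\beta(\eta^+)^{-1}.$$
Then $\theta\in(\theta^-,\theta^+)$ and $\eta\in(\eta^-,\eta^+)$, and the product of these two sets lies in $(\alpha,\beta)$. ∎

**Lemma 2.3** (Conjugation Lemma). *Let $\varphi,\varphi'\in H$.*

1. *If $\varphi,\varphi'>\mathrm{id}$ and $a\in\mathbb R$, then every increasing bijection $[a,\varphi(a)]\to[a,\varphi'(a)]$ extends to $\chi\in H$ with $\chi\varphi\chi^{-1}=\varphi'$. The analogous statement holds if $\varphi,\varphi'<\mathrm{id}$.*
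2. *If $\varphi,\varphi'<\mathrm{id}$ agree on a compact interval $J$, then $\varphi'=\chi\varphi\chi^{-1}$ for some $\chi\in H$ which is the identity on $J$.*
3. *Let $\varphi>\mathrm{id}$, and let $S\subseteq\mathbb R$ be a finite set which meets each $\varphi$-orbit in consecutive elements. Then $\varphi$ has a compact-open neighbourhood $\Omega$ with the following property. If $\varphi'\in\Omega$, $\varphi'>\mathrm{id}$ and $\varphi'=\varphi$ on $S\cap\varphi^{-1}(S)$, then $\varphi'=\chi\varphi\chi^{-1}$ for some $\chi\in H$ which fixes $S$ pointwise.*

*Proof.* **(1)** The intervals $\varphi^n[a,\varphi(a)]$, $n\in\mathbb Z$, tile $\mathbb R$, and likewise for $\varphi'$. Extend by the rule $\chi\varphi^n=(\varphi')^n\chi$.

**(2)** Let $b=\max J$ and apply (1) to the identity on $[\varphi(b),b]$. Each $t\in J$ equals $\varphi^n(s)$ for some $s\in(\varphi(b),b]$ and $n\ge0$, and all of $s,\varphi(s),\dots,\varphi^n(s)$ lie in $J$. Thus $\chi(t)=(\varphi')^n(s)=t$.

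**(3)** For each orbit meeting $S$, take its first element in $S$, and call these elements $s_1,\dots,s_m$. Choose $a$ outside their orbits. Choose integers $n_i$ with $\varphi^{n_i}(s_i)\in(a,\varphi(a))$; these $m$ points are distinct.

Let $\Omega$ consist of all $\varphi'$ for which the points $(\varphi')^{n_i}(s_i)$ lie in $(a,\varphi'(a))$ in the same order. This set is open and contains $\varphi$. Given $\varphi'$ as in the statement, (1) gives a conjugating $\chi$ which sends $\varphi^{n_i}(s_i)$ to $(\varphi')^{n_i}(s_i)$ for each $i$. Then $\chi(s_i)=s_i$. Whenever $\varphi^j(s_i)\in S$, we get
$$\chi(\varphi^j(s_i))=(\varphi')^j(s_i)=\varphi^j(s_i),$$
because $\varphi'=\varphi$ on $S\cap\varphi^{-1}(S)$. ∎

### 2.3 Baire category

We use two standard facts [Kec95, Theorems 21.6 and 9.9]. A continuous image of a Polish space in a Polish space has the Baire property. If a subset $W$ of a Polish group is non-meagre and has the Baire property, then $W^{-1}W$ contains a neighbourhood of the identity (Pettis' theorem).

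## 3. A small failure of the Ramsey property

**Theorem 3.1.** *Let $\mathcal C$ be a Fraïssé class of rigid structures with $k<\infty$ isomorphism types of two-element structures and with no linear order as a reduct. Then there are $\mathbf A,\mathbf B\in\mathcal C$ with $|A|=2$ and $|B|\le4k$ such that no $\mathbf C\in\mathcal C$ satisfies $\mathbf C\to(\mathbf B)^{\mathbf A}_2$.*

*Proof.* Let $\mathbf M$ be the limit of $\mathcal C$. An *orbital* is an orbit of $\operatorname{Aut}(\mathbf M)$ on ordered pairs of distinct vertices. By rigidity and homogeneity there are $2k$ orbitals, and none equals its reverse.

Let $S$ be a maximal union of orbitals which contains no directed cycle. If $S$ contained one orbital from each opposite pair, it would be an invariant linear order. So there is an orbital $O$ such that neither $O$ nor $O^{-1}$ lies in $S$. By maximality, both $S\cup O$ and $S\cup O^{-1}$ contain directed cycles.

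Let $x_0,\dots,x_{m-1}$ be a shortest cycle in one of these two digraphs. The directed distance from $x_0$ to $x_i$ is exactly $i$, and distances are invariant under automorphisms. Hence the pairs $(x_0,x_i)$, $1\le i<m$, lie in distinct orbitals, and $m\le2k+1$.

Take a shortest cycle in each digraph. Each has an arc outside $S$, so after applying an automorphism we may assume that they share two vertices. Let $\mathbf B$ be induced on their union, so that $|B|\le4k$. Let $\mathbf A$ be induced on a pair from $O$.

Given a finite $\mathbf C\subseteq\mathbf M$, extend $S\cap C^2$ to a linear order $\prec$. Colour a copy $\{a,b\}$ of $\mathbf A$, where $(a,b)\in O$, red if $a\prec b$ and blue otherwise. In a red copy of $\mathbf B$, the cycle in $S\cup O$ would be $\prec$-increasing. In a blue copy, the cycle in $S\cup O^{-1}$ would be. Both are impossible. ∎

## 4. Completing partial automorphisms

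We return to the class $\mathcal O$, its limit $\mathbf M$ and the group $G$. Call $\gamma\in G$ a *drift* if $\hat\gamma>\mathrm{id}$. A drift has no periodic cell, so fewer than $r$ vertices lie in its finite orbits.

The goal of this section is the following theorem.

**Theorem 4.1.** *Let $\gamma$ be a drift and define $w\colon G^3\to G$ by*
$$w(h_1,h_2,h_3)=(h_3\gamma h_3^{-1})(h_2\gamma h_2^{-1})(h_1\gamma^{-1}h_1^{-1}).$$
*For every non-empty open $U\subseteq G^3$, the closure of $w(U)$ has non-empty interior.*

### 4.1 Following a guide

Given $\alpha<\beta$ in $H$, call a finite partial isomorphism $k$ *admissible* if $\alpha(e)<k(e)<\beta(e)$ for all $e\in c(\operatorname{dom}k)$.

**Lemma 4.2** (Approximation Lemma). *Let $k$ be admissible. Any vertex outside $\operatorname{dom}k$ can be added to the domain, with infinitely many choices of image, so that the map stays admissible. The same holds for the range. Consequently, $k$ extends to $h\in G$ with $\alpha\le\hat h\le\beta$, and $\{\hat h:h\in G\}$ is dense in the fine topology.*

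*Proof.* We assign real values $\nu(e)$ to the new cells one at a time. Starting with $\nu=k$, we keep $\nu$ increasing and strictly between $\alpha$ and $\beta$.

Let $e'<e<e''$, where $e'$ and $e''$ are the nearest cells already treated; a missing neighbour imposes no condition. We have $\nu(e')<\beta(e')<\beta(e)$ and $\alpha(e)<\alpha(e'')<\nu(e'')$. Hence the interval
$$\bigl(\max\{\nu(e'),\alpha(e)\},\ \min\{\nu(e''),\beta(e)\}\bigr)$$
is non-empty, and we choose $\nu(e)$ in it.

Now apply Lemma 2.1 with sufficiently small intervals around the new values. For the range, apply the same argument to $k^{-1}$ and $\beta^{-1}<\alpha^{-1}$. A back-and-forth construction gives $h$. Density follows by starting with the empty map and slightly narrower bounds. ∎

**Lemma 4.3** (Drift Lemma). *For every $g\in G\setminus\{1\}$, some product of eight conjugates of $g$ and $g^{-1}$ is a drift.*

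*Proof.* Put $\theta=\hat g$ and let $a$ be a vertex moved by $g$. Every cell containing $a$ but not $g^{-1}(a)$ is moved by $g$. As $r\ge2$, these cells are dense by Lemma 2.1. Thus $\theta$ moves a point of every open interval.

We can therefore choose bounded open intervals $I_n$, $n\in\mathbb Z$, with pairwise disjoint closures, which increase with $n$, tend to $\pm\infty$, and satisfy $\theta(I_m)\cap I_n=\emptyset$ for all $m,n$.

Let $\mu\in H$ move every point of $\bigcup I_n$ upwards and fix all other points. By Lemma 2.3(1), applied inside each $I_n$, there is $\nu\in H$ supported on $\bigcup I_n$ with $\nu\mu\nu^{-1}=\mu^2$. Put $\kappa=\mu\theta\mu^{-1}\theta^{-1}$. The element $\theta\mu^{-1}\theta^{-1}$ is supported on $\bigcup\theta(I_n)$, so it commutes with $\mu$ and $\nu$. Hence
$$\nu\kappa\nu^{-1}\kappa^{-1}=\mu,$$
and $\mu$ is a product of four $H$-conjugates of $\theta^{\pm1}$.

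Choose a conjugate $\mu'$ of $\mu$ whose supporting open intervals cover the closed gaps between consecutive $I_n$. Then $\mu'\mu>\mathrm{id}$.

We have found a product of eight $H$-conjugates of $\theta^{\pm1}$ which exceeds the identity. By Observation 2.2, this is an open condition on the eight conjugating elements in the fine topology. By Lemma 4.2, they can be taken from $G$. ∎

From now on, fix a drift $\gamma$. If $k$ is a finite partial isomorphism with domain $D$ and $\delta\in\{\gamma,\gamma^{-1}\}$, we regard $k\delta k^{-1}$ as a partial map with domain $k(D\cap\delta^{-1}D)$.

**Lemma 4.4** (Freshness Lemma). *Let $\psi$ be a guide for $k$, let $\mathcal U$ be a fine neighbourhood of $\psi$, and let $\delta\in\{\gamma,\gamma^{-1}\}$. Let $X,F\subseteq M$ be finite, with $X$ disjoint from $\operatorname{dom}(k\delta k^{-1})$. Then $k$ extends to $h\in G$ such that $\hat h\in\mathcal U$ and $h\delta h^{-1}(X)\cap F=\emptyset$.*

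*Proof.* Choose $\alpha<\psi<\beta$ such that $\mathcal U$ contains every $\theta\in H$ with $\alpha\le\theta\le\beta$. All the extensions below are admissible ones, provided by Lemma 4.2.

Add preimages of the vertices in $X\setminus\operatorname{ran}k$ one at a time. Choose each preimage $z$ so that $\delta z\ne z$ and neither $\delta z$ nor $\delta^{-1}z$ lies in the current domain. Afterwards, $\delta k^{-1}(x)$ lies outside the domain for every $x\in X$. Add these vertices to the domain with images outside $F$, and extend to $h$. ∎

### 4.2 Aligning three partial maps

Call a finite $D\subseteq M$ *convex* if it contains all finite $\gamma$-orbits and meets every infinite orbit in consecutive elements. Every finite set is contained in a convex one. If $D$ is convex, then $c(D)$ meets every $\hat\gamma$-orbit in consecutive elements.

For finite partial isomorphisms $k_1,k_2,k_3$, put
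$$p_1=k_1\gamma^{-1}k_1^{-1},\qquad p_2=k_2\gamma k_2^{-1},\qquad p_3=k_3\gamma k_3^{-1}.$$

**Lemma 4.5** (Alignment Lemma). *Any $k_1,k_2,k_3$ have finite extensions for which $\operatorname{dom}k_2$ is convex, $\operatorname{ran}p_1=\operatorname{dom}p_2$ and $\operatorname{ran}p_2=\operatorname{dom}p_3$.*

*Proof.* We first prove a claim. If $k$ has a convex domain $D$ and $B\supseteq\operatorname{dom}(k\gamma k^{-1})$ is finite, then $k$ has a finite extension $k'$ with $\operatorname{dom}(k'\gamma (k')^{-1})=B$.

Add preimages of the vertices in $B\setminus\operatorname{ran}k$ one at a time. Choose each preimage $z$ so that $\gamma^jz$ lies outside the current domain for $|j|\le2$. Let $D^+$ be the resulting domain and let $E\subseteq D^+$ be the preimage of $B$. Extend the map to $D'=D^+\cup\gamma E$, obtaining $k'$.

We need $D'\cap\gamma^{-1}D'=E$, and the inclusion $\supseteq$ is clear. Suppose that $d,\gamma d\in D'$ and $d\notin E$. Then $\gamma d\notin\gamma E$, so $\gamma d\in D^+$. There are two cases.

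- If $d\in D^+$, then $d\in D$, because all added preimages lie in $E$. By their choice, $\gamma d\in D$ as well. Thus $k(d)\in\operatorname{dom}(k\gamma k^{-1})\subseteq B$, contradicting $d\notin E$.
- If $d\notin D^+$, then $d=\gamma v$ with $v\in E$, and the orbit of $v$ is infinite. Both $v$ and $\gamma^2v$ lie in $D^+$, so by the choice of the preimages both lie in $D$. Convexity gives $d\in D$, a contradiction.

This proves the claim.

Now extend $k_1$ and $k_3$ to convex domains. Extend $k_2$ to a convex domain so large that $\operatorname{dom}p_2\supseteq\operatorname{ran}p_1$ and $\operatorname{ran}p_2\supseteq\operatorname{dom}p_3$. Apply the claim to $k_1$ with $B=\operatorname{dom}p_2$, and to $k_3$ with $B=\operatorname{ran}p_2$. ∎

### 4.3 The completion step

We cannot prescribe the position of a cell containing both $z$ and $\gamma z$. The next lemma therefore moves the vertices on the other side of the partial isomorphism to match whatever happens.

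**Lemma 4.6** (Absorption Lemma). *Let $k$ be a finite partial isomorphism with domain $D$ and range $R$. Suppose that $u\in G$ extends $k\gamma k^{-1}$, and that $k$ has a guide $\psi$ with $\psi\hat\gamma\psi^{-1}=\hat u$. Let $X_1,L\subseteq M$ be finite and put $X_2=u(X_1)$. Assume that $R,X_1,X_2$ are pairwise disjoint and that $L$ is disjoint from $X_1\cup X_2$.*

*Then there are $\sigma\in G$ fixing $L$ pointwise and $h\in G$ extending $k$ such that*
$$h\gamma h^{-1}\sigma(x)=u(x)\qquad\text{for all }x\in X_1.$$

*Proof.* We will choose $Z=\{z_x:x\in X_1\}$ so that $D$, $Z$ and $\gamma Z$ are pairwise disjoint. Consider the bijection
$$\pi\colon D\cup Z\cup\gamma Z\to R\cup X_1\cup X_2,\qquad \pi|_D=k,\quad\pi(z_x)=x,\quad\pi(\gamma z_x)=u(x).$$
Call a cell of the domain *mixed* if it meets both $Z$ and $\gamma Z$. Our first aim is to make $\pi$ order-preserving on the cells which are not mixed.

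To a cell $e$ meeting $Z$, assign the target
$$\psi^{-1}(\pi e)\quad\text{if }e\in c(D\cup Z),\qquad\qquad \hat\gamma^{-1}\psi^{-1}(\pi\gamma e)\quad\text{if }e\in c(\gamma^{-1}D\cup Z).$$
If both rules apply, then all vertices of $e$ lie in $(D\cap\gamma^{-1}D)\cup Z$. In this case $\pi\gamma e=\hat u(\pi e)$, and the two targets agree because $\hat\gamma^{-1}\psi^{-1}\hat u=\psi^{-1}$. The targets depend only on the indexing of $Z$ by $X_1$, not on the vertices eventually chosen.

By Lemma 2.1, choose the $z_x$ one at a time so that all these cells are as close to their targets as we wish. Avoid $D\cup\gamma^{-1}D$, the fixed points of $\gamma$, and the $\gamma^{\pm1}$-images of earlier choices. This gives the required disjointness.

Every cell $e$ of $D\cup Z\cup\gamma Z$ which is not mixed is now close to $\psi^{-1}(\pi e)$; for $e\in c(D)$ it equals this value. These finitely many values are distinct. With sufficiently good approximations, $\pi$ therefore preserves the order of these cells.

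Put $F=L\cup R\cup X_2$ and consider two linear orders:

- the order of $\mathbf M$ on those cells of $F\cup X_1$ which do not meet both $X_1$ and $X_2$;
- the order on $c(R\cup X_1\cup X_2)$ transported by $\pi$.

We have just shown that they agree on their common domain. A common extension makes $F\cup X_1$ a member of $\mathcal O$ which induces the original structure on $F$. Embed it into $\mathbf M$ over $F$, and write $x'$ for the image of $x\in X_1$.

No cell of $L\cup X_1$ meets $X_2$. So the map fixing $L$ and sending each $x$ to $x'$ is a partial isomorphism; extend it to $\sigma$. By the second order, $k$ together with $z_x\mapsto x'$ and $\gamma z_x\mapsto u(x)$ is also a partial isomorphism; extend it to $h$. Then $h\gamma h^{-1}\sigma(x)=h(\gamma z_x)=u(x)$. ∎

*Proof of Theorem 4.1.* Shrinking $U$, we may assume that it consists of all triples extending some $k_1,k_2,k_3$ as in Lemma 4.5. Put $R_i=\operatorname{ran}k_i$ and $A=\operatorname{dom}p_1$. The map $p=p_3p_2p_1$ is a bijection from $A$ onto $\operatorname{ran}p_3$.

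Fix $(g_1,g_2,g_3)\in U$ and put
$$\varphi_1=\hat g_1\hat\gamma^{-1}\hat g_1^{-1},\qquad\varphi_2=\hat g_2\hat\gamma\hat g_2^{-1},\qquad\varphi_3=\hat g_3\hat\gamma\hat g_3^{-1}.$$

**The open set.** The sets $\Omega,\Omega_i$ below are open in the compact-open topology. We make the following choices in order.

1. Let $\Omega$ be given by Lemma 2.3(3) for $\varphi_2$ and $S=c(R_2)$. The lemma applies because $\operatorname{dom}k_2$ is convex. Note that $S\cap\varphi_2^{-1}(S)=c(\operatorname{dom}p_2)$.
2. Choose $\Omega_0\ni\varphi_2\varphi_1$ and $\Omega_1\ni\varphi_1$ with $\Omega_0\Omega_1^{-1}\subseteq\Omega$.
3. Choose an interval $J=[a,b]\supseteq c(R_1)$ so large that every element of $H$ which agrees with $\varphi_1$ on $J$ lies in $\Omega_1$.
4. Shrink $\Omega_0$ so that all its members exceed $\varphi_1$ on $J$. This is possible since $\varphi_2\varphi_1>\varphi_1$.
5. Choose $\Omega_3\ni\varphi_3$ and $\Omega_4\ni\varphi_3\varphi_2\varphi_1$ with $\Omega_3^{-1}\Omega_4\subseteq\Omega_0$.

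The set
$$V=\{f\in G: f\text{ extends }p\text{ and }\hat f\in\Omega_4\}$$
is open and contains $w(g_1,g_2,g_3)$. Let $f\in V$ and let $X\subseteq M\setminus A$ be finite. It suffices to find an element of $w(U)$ which agrees with $f$ on $A\cup X$.

**The third factor.** The set $f(X)$ is disjoint from $f(A)=\operatorname{ran}p_3$. Apply Lemma 4.4 to $k_3$ and $f(X)$, with $\delta=\gamma^{-1}$ and the guide $\hat g_3$. We obtain $h_3$ extending $k_3$ such that $\gamma_3=h_3\gamma h_3^{-1}$ satisfies $\hat\gamma_3\in\Omega_3$, and
$$X_2=\gamma_3^{-1}f(X)\quad\text{is disjoint from}\quad X\cup R_1\cup R_2.$$
Put $\theta=\hat\gamma_3^{-1}\hat f$. Then $\theta\in\Omega_0$.

**The first factor.** Let $\mu=\min\{\mathrm{id},\theta\}\in H$, so that $\varphi_1<\mu$ on $J$. Define
$$\varphi'(t)=\begin{cases}\mu(t)-\mu(a)+\varphi_1(a)&\text{if }t<a,\\ \varphi_1(t)&\text{if }t\in J,\\ \mu(t)-\mu(b)+\varphi_1(b)&\text{if }t>b.\end{cases}$$
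Then $\varphi'\in\Omega_1$, $\varphi'<\mathrm{id}$ and $\varphi'<\theta$. By Lemma 2.3(2), $\varphi'=\chi_1\varphi_1\chi_1^{-1}$ for some $\chi_1$ which is the identity on $J$. Thus $\chi_1\hat g_1$ is a guide for $k_1$ which conjugates $\hat\gamma^{-1}$ to $\varphi'$.

Lying in $\Omega_1$ and lying below $\theta$ are open conditions in the fine topology. Observation 2.2 and Lemma 4.4 therefore give $h_1$ extending $k_1$ such that $\gamma_1=h_1\gamma^{-1}h_1^{-1}$ satisfies $\hat\gamma_1\in\Omega_1$ and $\hat\gamma_1<\theta$, and
$$X_1=\gamma_1(X)\quad\text{is disjoint from}\quad X\cup X_2\cup R_1\cup R_2.$$

**The second factor.** Put $u=\gamma_3^{-1}f\gamma_1^{-1}$. It maps $X_1$ onto $X_2$, and it extends $p_2$ because the three partial maps are aligned. Moreover, $\hat u=\theta\hat\gamma_1^{-1}$ lies in $\Omega$ and exceeds the identity.

By the choice of $\Omega$, we have $\hat u=\chi_2\varphi_2\chi_2^{-1}$ for some $\chi_2$ fixing $c(R_2)$ pointwise. Hence $\psi=\chi_2\hat g_2$ is a guide for $k_2$ with $\psi\hat\gamma\psi^{-1}=\hat u$. Apply Lemma 4.6 to $k_2$ with $L=X\cup R_1$, obtaining $\sigma$ and an extension $h_2$ of $k_2$.

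Since $\sigma$ fixes $R_1$, the triple $(\sigma h_1,h_2,h_3)$ belongs to $U$. Its image under $w$ therefore agrees with $p$, and hence with $f$, on $A$. Since $\sigma$ also fixes $X$, for $x\in X$ we have
$$w(\sigma h_1,h_2,h_3)(x)=\gamma_3\,(h_2\gamma h_2^{-1})\,\sigma\gamma_1(x)=\gamma_3u\gamma_1(x)=f(x).$$
Thus $V$ is contained in the closure of $w(U)$. ∎

## 5. Simplicity

We can now prove the main results.

**Theorem 5.1.** *Let $r\ge2$, and let $G$ be the automorphism group of the Fraïssé limit of the finite sets with a linear order on their $r$-element subsets, or on their injective $r$-tuples. For every $g\in G\setminus\{1\}$, each element of $G$ is a product of 144 conjugates of $g$ and $g^{-1}$. In particular, $G$ is simple.*

**Theorem 5.2.** *There is a Fraïssé class of rigid structures, in a language with one quaternary relation, which has no linear order as a reduct and whose limit has a simple automorphism group.*

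One more lemma is needed. Write $G_A$ for the pointwise stabiliser of a finite set $A\subseteq M$.

**Lemma 5.3** (Generation Lemma). *For every finite $A\subseteq M$, each element of $G$ is a product of three elements from conjugates of $G_A$.*

*Proof.* Let $q\colon A_1\to A_2$ be an isomorphism between disjoint finite subsets of $M$. We show that $q$ extends to an element of a conjugate of $G_A$.

Take an abstract copy $B$ of the structure on $A$. Order $c(A_1\cup B)$ so that it extends the orders on $c(A_1)$ and $c(B)$, with all cells meeting $B$ on top. Transport this order to $c(A_2\cup B)$ using $q$ and the identity on $B$.

Merge the two top parts over $c(B)$ and put them above $c(A_1\cup A_2)$. Insert the remaining cells arbitrarily, and embed the result into $\mathbf M$ over $A_1\cup A_2$. Now $q\cup\mathrm{id}_B$ is a partial isomorphism. It extends to an element of $G_B$, which is conjugate to $G_A$.

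Given $f\in G$, choose a copy $A'$ of $A$ disjoint from $A\cup f(A)$. The restriction $f|_A$ is a composition of isomorphisms $A\to A'\to f(A)$. Extend these to $f_1$ and $f_2$ as above. Then $(f_2f_1)^{-1}f\in G_A$. ∎

*Proof of Theorem 5.1.* By Lemma 4.3, there is a drift $\gamma$ which is a product of eight conjugates of $g^{\pm1}$. Let $W=w(G^3)$, where $w$ is the map from Theorem 4.1.

Suppose that $W$ is covered by countably many closed nowhere dense sets $F_n$. By the Baire category theorem, some closed set $w^{-1}(F_n)$ contains a non-empty open set $U$. Then $w(U)$ is nowhere dense, contradicting Theorem 4.1. So $W$ is non-meagre.

As $W$ has the Baire property, Pettis' theorem gives a finite $A$ with $G_A\subseteq W^{-1}W$. The set $W$ is invariant under conjugation, so $W^{-1}W$ contains every conjugate of $G_A$.

Each element of $W^{-1}W$ is a product of six conjugates of $\gamma^{\pm1}$. By Lemma 5.3, each element of $G$ is a product of $3\cdot6\cdot8=144$ conjugates of $g^{\pm1}$. ∎

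*Proof of Theorem 5.2.* Take $r=2$ and let the cells be ordered pairs. An automorphism of a finite member of $\mathcal O$ preserves a finite linear order, so it fixes every cell. If there are at least two vertices, it therefore fixes every vertex. Hence all members of $\mathcal O$ are rigid.

By homogeneity, $G$ has exactly two orbits on ordered pairs of distinct vertices, namely
$$O=\{(x,y):(x,y)<(y,x)\}$$
and its reverse. An invariant linear order on $M$ would have to be one of them. But the six cells on three vertices can be ordered arbitrarily, so both orbits contain a directed triangle. Thus $\mathcal O$ has no linear order as a reduct. Its limit has a simple automorphism group by Theorem 5.1. ∎

## 6. Conclusion

Both of Cameron's questions have positive answers. The assumption $r\ge2$ in Theorem 5.1 is necessary. For $r=1$ the group is $\operatorname{Aut}(\mathbb Q,<)$, in which the elements of bounded support form a proper non-trivial normal subgroup.

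### 6.1 Future work

We do not claim that either numerical bound is optimal. In particular, we do not know whether the bound $4k$ in Theorem 3.1 can be replaced by an absolute constant. It would also be interesting to know whether a class as in Theorem 5.2 exists in a finite binary language.
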